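\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ev}{\mathcal{E}}

\begin{document}

\title{On the degree threshold for 3-coloring random graphs\\ with adversarial planting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the following model of David and Feige [2016]. A host graph of average degree $d=pn$ is drawn from $G_{n,p}$. An adversary inspects it, splits the vertices into three equal parts, and deletes the edges inside the parts. The task is to find a legal 3-coloring of what remains. This task was known to be solvable in polynomial time for $d\ge Cn^{2/3}$, and to be NP-hard for a range of degrees a little below $\sqrt n$.

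We show that the threshold is at $\sqrt n$. We give an algorithm that runs in time $n^{O(1+n/d^2)}$, which is polynomial whenever $d=\Omega(\sqrt n)$. We prove that the task is NP-hard for every $d$ between a large constant and $n^{1/2-\epsilon}$, which answers a question of David and Feige. Under the randomized Exponential Time Hypothesis, hardness extends to all $C\le d=o(\sqrt n)$, and for $n^{1/3}\ln n\le d=o(\sqrt n)$ the exponent $n/d^2$ is optimal up to a constant factor. With four or more colors, the corresponding threshold is at $n/\ln n$.
\end{abstract}

\section{Introduction}

A $k$-coloring of a graph is \emph{legal} if the two endpoints of every edge get different colors. Finding a legal 3-coloring is NP-hard, already for graphs of maximum degree four~\cite{GJS}. The problem becomes much easier when the input is random. If a random 3-coloring is planted in a random graph of average degree $d$, then a legal coloring can be found in polynomial time. Blum and Spencer~\cite{BS} proved this for $d=n^{\delta}$, and Alon and Kahale~\cite{AK} for every $d$ above a large constant.

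Such an input has two sources of randomness, the graph and the coloring. David and Feige~\cite{DF} asked which of them the algorithms need. They showed that the random graph can be replaced by any good spectral expander. When it is the coloring that is chosen by an adversary, they found that the answer depends on $d$, and they left two wide ranges of $d$ unresolved. In this paper we resolve both ranges.

\subsection{The hosted coloring framework}

We work in the model that \cite{DF} denotes by $H_R/P_A$ (random host, adversarial planting). The number of colors $k$ is a constant, equal to 3 unless stated otherwise, and $n$ is a multiple of $k$. An instance is generated in two steps.
\begin{enumerate}
\item A \emph{host graph} $H$ on the vertex set $[n]$ is drawn from $G_{n,p}$, where $p=d/n$.
\item An adversary with unlimited computing power sees $H$ and picks a \emph{balanced} coloring $\chi:[n]\to[k]$, that is, one with $n/k$ vertices of each color. Deleting the monochromatic edges of $H$ gives a graph $H_\chi$.
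\end{enumerate}
The algorithm receives $G=H_\chi$ and $d$, and may return any legal $k$-coloring of $G$. An algorithm $\ALG$ has \emph{success probability $\gamma$} if it succeeds with probability at least $\gamma$ against every adversary. In other words, for all large $n$,
\begin{equation}\label{eq:success}
\E_H\Big[\min_{\chi}\ \Pr[\ALG\text{ legally colors }H_\chi]\Big]\ge\gamma ,
\end{equation}
where the inner probability is over the coins of $\ALG$. In the hardness results, $d=d(n)$ is a rational number computable in time polynomial in $n$.

\subsection{Main results}

Theorem~1.4 of \cite{DF} gives a polynomial time algorithm for $d\ge Cn^{2/3}$, and NP-hardness for $d=n^\delta$ with $0.467\le\delta<\frac12$. (An extension to $\delta>\frac25$ is sketched there.) We improve both parts.

\begin{thm}\label{thm:alg}
There is a deterministic algorithm with the following property whenever $\ln^3n\le d\le n$. With high probability over $H$, for every balanced 3-coloring $\chi$, it finds a legal 3-coloring of $H_\chi$ in time $n^{O(1+n/d^2)}$. In particular, the running time is polynomial if $d=\Omega(\sqrt n)$.
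\end{thm}

\begin{thm}\label{thm:NP}
There is a constant $C$ such that the following holds for all constants $\epsilon,\gamma>0$. If $C\le d\le n^{1/2-\epsilon}$, then no randomized polynomial time algorithm has success probability $\gamma$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{thm}

The first open question in \cite{DF} asks whether there is a polynomial time algorithm at degrees significantly below $n^{1/3}$. Theorem~\ref{thm:NP} gives a negative answer, all the way down to constant degree.

A standard stronger assumption lets us locate the threshold more precisely. The \emph{randomized Exponential Time Hypothesis} (rETH) states that for some $\epsilon>0$, no bounded error randomized algorithm solves 3SAT on $N$ variables in time $O(2^{\epsilon N})$. Define
\[
\kappa_3(n)=\min\Big\{\frac{n\ln n}{d^2},\ \frac{n^{1/3}}{\ln n}\Big\},\qquad
\kappa_k(n)=\min\Big\{\frac{n}{d},\ \frac{n^{1/3}}{\ln n}\Big\}\quad\text{for }k\ge4 .
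\]

\begin{thm}\label{thm:ETH}
Assume rETH. There are constants $C,c_0>0$ such that if $d$ is nondecreasing and $C\le d=o(\sqrt n)$, then no randomized algorithm with running time $\exp(c_0\kappa_3(n))$ has constant success probability. In particular, no polynomial time algorithm does. If also $d\ge n^{1/3}\ln n$, then time $n^{\Omega(n/d^2)}$ is necessary, matching Theorem~\ref{thm:alg}.
\end{thm}

For more colors, \cite{DF} proves NP-hardness for $d=n^\delta$ with $0.467\le\delta<1$. This range extends as well.

\begin{thm}\label{thm:k}
For every $k\ge4$ there are constants $C,c_0>0$ such that the following hold in the model with $k$ colors.
\begin{description}
\item[a] If $C\le d\le n^{1-\epsilon}$ for a constant $\epsilon>0$, then no randomized polynomial time algorithm has constant success probability, unless $\mathrm{NP}=\mathrm{RP}$.
\item[b] Assume rETH. If $d$ is nondecreasing and $C\le d=o(n/\ln n)$, then no randomized algorithm with running time $\exp(c_0\kappa_k(n))$ has constant success probability. In particular, no polynomial time algorithm does.
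\end{description}
\end{thm}

The partial coloring algorithm of \cite{DF} (Lemma~\ref{lem:partial} below), followed by exhaustive search, takes time $e^{O(n/d)}\mathrm{poly}(n)$. Thus for $k\ge4$ the threshold is at $n/\ln n$.

In summary, for three colors the randomness of the host compensates for an adversarial planting once $d$ reaches the order of $\sqrt n$. Below that it does not, even though all but $O(n/d)$ vertices can be colored correctly.

\subsection{Related work}

The closest work is \cite{DF}, and we use several of its ideas. On the algorithmic side these are partial coloring (which builds on \cite{AK}), safe recoloring, and the completion of a coloring by 2SAT. On the hardness side, our plan is theirs: find a hard instance inside the host, cut it off by giving its neighbors suitable colors, and use a second moment argument in the style of Juels and Peinado~\cite{JP} to show that the result can be simulated. Their proof for four colors also uses a uniquely colorable part of the graph in order to forbid a color.

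Feige and Grinberg~\cite{FG} study adversarial planting of cliques and independent sets. For independent sets they prove NP-hardness at all degrees $n^\delta$ with $0<\delta<1$, by hiding instances of average degree close to two. They point out that 3-coloring remains open for $n^{1/2}<d<n^{2/3}$ and for $d<n^{1/3}$, and they single out $d=O(\log n)$ as the most interesting case. We know of no later progress on these ranges.

Other work following \cite{DF} weakens the spectral assumptions, to low threshold rank or to one-sided expansion~\cite{KLT,BHK,BHSV,Hsieh}, or recovers most of the planted coloring in sublinear time~\cite{WK}. When the coloring is adversarial, these algorithms may leave a fraction of the vertices uncolored or wrongly colored. Our results concern exactly those remaining vertices. Hardness at low degrees is also known in the semi-random model of Feige and Kilian~\cite{FK}. The adversary there may add edges, whereas ours only chooses a partition.

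\section{Overview of proofs}

This section states the main steps and explains them. Complete proofs are in the appendix.

\subsection{An algorithm for partial colorings}

Our starting point is the following case of Theorem~1.1 of \cite{DF} and of its extension to $k$ colors. The proof there is written for regular hosts, so we include a short one for $G_{n,p}$.

\begin{lem}\label{lem:partial}
For every $k\ge3$ there are a constant $C_0$ and a polynomial time algorithm with the following property for $\ln n\le d\le n$. With high probability over $H$, for every balanced $\chi$, the algorithm on input $H_\chi$ colors all but at most $C_0n/d$ vertices, and agrees with $\chi$ on the colored vertices up to a renaming of the colors.
\end{lem}

Uncolored vertices are called \emph{free}. For $k=3$, \emph{safe recoloring} repeatedly takes a free vertex that has neighbors of two different colors, and gives it the third color. Let $F$ be the set of vertices that are still free afterwards. Let $F_0\subseteq F$ consist of those that have no colored neighbor in $G$. Every vertex of $F\setminus F_0$ has only two available colors, so only $F_0$ prevents us from finishing by 2SAT.

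\subsection{Algorithm for random graphs with adversarial planting}

For $d\ge Cn^{2/3}$ it is shown in \cite{DF} that $\chi$ is constant on $F_0$. We prove a weaker property, which holds at far lower degrees and still suffices.

\begin{lem}\label{lem:dichotomy}
Let $\ln^3n\le d\le n$, $C_1=\max\{400,16C_0\}$, $s=\lceil C_1n/d^2\rceil$ and $t=s\lceil\ln n\rceil$. With high probability over $H$, for every balanced $\chi$, at least one of the following holds.
\begin{enumerate}
\item $\chi$ uses some color on fewer than $s$ vertices of $F_0$.
\item $\chi$ uses one color on all but at most $2t$ vertices of $F_0$.
\end{enumerate}
\end{lem}

The reason is a cascade. For every free vertex $v$, some color $b$ is absent from its colored neighbors in $H$. If $u\in F_0$ has planted color $b$, then all colored neighbors of $u$ in $H$ have color $b$. So all common neighbors of $u$ and $v$ are free. If $F_0$ contains $s$ vertices of each color, then each free vertex forces about $sd^2/n\ge C_1$ more vertices to be free. We show that once this process has a large enough start, the adversary cannot stop it before it exceeds $C_0n/d$ vertices.

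In the first case of the lemma we guess the small color class. In the second case we guess one forbidden color for every vertex of $F_0$, and only $2t$ of these guesses matter. Either way, $n^{O(s)}$ instances of 2SAT suffice.

\subsection{Hardness for random graphs with adversarial planting}

The reduction of \cite{DF} isolates a subgraph that is itself hard to 3-color. Their Proposition~2.4 shows that this cannot work for $d\le n^{1/3}$, because the small subgraphs that one can expect to find are too sparse to be hard.

We hide an instance $Q$ of \emph{list} coloring instead. List coloring stays hard when every edge is replaced by long paths, and with paths of length $O(\log n/\log d)$ the graph $Q$ is sparse enough to appear in $H$.

The lists are enforced by edges to a \emph{palette}. This is a fixed set $W$ of $\Theta(n/d)$ vertices, colored in advance. Most of $W$ is colored in the same way by every legal coloring, up to renaming. A vertex outside $W$ has a constant expected number of neighbors in $W$, so prescribing the colors of these neighbors costs only a constant factor in probability. This is what allows constant $d$, where $G$ is far from being uniquely colorable.

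The adversary deletes all other edges that leave $Q$, by giving each outside neighbor the color of its neighbor in $Q$. This is possible if no two vertices of $Q$ have a common outside neighbor. For $Q$ on $m$ vertices, that event has probability roughly $\exp(-m^2d^2/2n)$. We do not need it to be likely, since $H$ contains $d^{\Omega(m)}$ copies of $Q$ in expectation. This lets $m$ reach the order of $n\ln d/d^2$, and gives a bound that matches the algorithm.

\begin{prop}\label{prop:red}
For every $k\ge3$ there are constants $C,c_1>0$ and a randomized procedure with the following property. Let $C\le d\le\sqrt n$ if $k=3$, and $C\le d=o(n)$ if $k\ge4$. The procedure receives $n$ and a graph $R$ with maximum degree at most four and at most $c_1\kappa_k(n)$ vertices. In time $\mathrm{poly}(n)$ it either gives up, or outputs a graph $G$ on $n$ vertices and a map from $V(R)$ to $V(G)$. If $R$ is 3-colorable and $\ALG$ has success probability $\gamma$, then with probability at least $\gamma-o(1)$ the output of $\ALG$ on $G$ induces a legal coloring of $R$ with at most three colors.
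\end{prop}

\subsection{Some open questions}

Our upper and lower bounds on the running time for three colors match only when $d\ge n^{1/3}\ln n$.

\emph{Is time $n^{\Omega(n/d^2)}$ necessary at every degree $d=n^\delta$ with $0<\delta\le\frac13$?}

We also do not address the second question of \cite{DF}, on random planting in arbitrary regular hosts.

\begin{thebibliography}{99}
\bibitem{AK} N. Alon and N. Kahale. A spectral technique for coloring random 3-colorable graphs. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{BHK} M. Bafna, J.-T. Hsieh and P. Kothari. Rounding large independent sets on expanders. \emph{STOC}, 2025.
\bibitem{BE} R. Beigel and D. Eppstein. 3-coloring in time $O(1.3289^n)$. \emph{J. Algorithms} 54, 2005.
\bibitem{BS} A. Blum and J. Spencer. Coloring random and semi-random $k$-colorable graphs. \emph{J. Algorithms} 19, 1995.
\bibitem{BHSV} R.-D. Buhai, Y. Hua, D. Steurer and A. V\'ari-Kakas. Finding colorings in one-sided expanders. arXiv:2508.02825.
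\bibitem{Cygan} M. Cygan, F. Fomin, A. Golovnev, A. Kulikov, I. Mihajlin, J. Pachocki and A. Soca{\l}a. Tight lower bounds on graph embedding problems. arXiv:1602.05016.
\bibitem{DF} R. David and U. Feige. On the effect of randomness on planted 3-coloring models. \emph{STOC}, 2016. arXiv:1603.05183.
\bibitem{FG} U. Feige and V. Grinberg. How to hide a clique? arXiv:2004.12258.
\bibitem{FK} U. Feige and J. Kilian. Heuristics for semirandom graph problems. \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{GJS} M. Garey, D. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1, 1976.
\bibitem{Hsieh} J.-T. Hsieh. Coloring 3-colorable graphs with low threshold rank. Preprint, 2025.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{JP} A. Juels and M. Peinado. Hiding cliques for cryptographic security. \emph{Des. Codes Cryptogr.} 20, 2000.
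\bibitem{KLT} A. Kumar, A. Louis and M. Tulsiani. Finding pseudorandom colorings of pseudorandom graphs. \emph{FSTTCS}, 2017.
\bibitem{LR} J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43, 2015.
\bibitem{McS} F. McSherry. Spectral partitioning of random graphs. \emph{FOCS}, 2001.
\bibitem{NSS} M. Naor, L. Schulman and A. Srinivasan. Splitters and near-optimal derandomization. \emph{FOCS}, 1995.
\bibitem{WK} W. Wrzos-Kaminska. Recovering planted colorings in sublinear time. arXiv:2608.02338.
\end{thebibliography}

\appendix

\section{Organization of the technical sections}

Section~\ref{sec:cores} proves Lemma~\ref{lem:partial} and the rigidity of the palette, for any constant $k$. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:hard} proves Theorems~\ref{thm:NP} and~\ref{thm:ETH}, and Section~\ref{sec:k} proves Theorem~\ref{thm:k}. The results that we quote are stated in Section~\ref{sec:facts}.

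\subsection{Notation and conventions}

``With high probability'' means with probability $1-o(1)$. We assume throughout that $n$ is sufficiently large. We write $A_G$ for the adjacency matrix of $G$, $J$ for the all-ones matrix, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The set of neighbors of a vertex or a set $S$ in $H$ is $N_H(S)$. A \emph{list coloring} is a legal coloring in which each vertex $v$ gets a color from its list $L(v)$. We often use the inequality $1-x\ge e^{-2x}$, valid for $0\le x\le\frac12$.

\section{Cores and partial colorings}\label{sec:cores}

The arguments in this section are variants of those in \cite{AK,DF}.

\subsection{Cores}

Let $\Gamma$ be a graph on $w$ vertices and let $D>0$ be a degree parameter. Put $\theta=D/(4k)$, $\eta=1/(100k)$ and $\alpha=\eta/(2k^2)$.

\begin{defn}
The graph $\Gamma$ is \emph{sparse} if every nonempty set $S$ of at most $\eta w$ vertices spans fewer than $\theta|S|/2$ edges. For a coloring $\tau$, legal or not, $\core(\tau)$ is the largest set $K$ such that every $v\in K$ has at least $\theta$ neighbors in $K$ of each color other than $\tau(v)$. Given a legal coloring $\sigma$, a vertex is \emph{weak} if it has fewer than $2\theta$ neighbors in some color class of $\sigma$ other than its own.
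\end{defn}

The core is computed in polynomial time by repeatedly deleting vertices that violate the condition.

\begin{lem}\label{lem:core}
Let $\Gamma$ be sparse, let $\sigma$ be a legal $k$-coloring, and let $\tau$ be any $k$-coloring.
\begin{description}
\item[a] A legal coloring $\tau'$ that differs from $\tau$ on at most $\eta w$ vertices agrees with $\tau$ on $\core(\tau)$.
\item[b] Let $B$ be the set of vertices that are weak or on which $\tau\ne\sigma$. If $|B|\le\eta w/2$, then at most $2|B|$ vertices lie outside $\core(\tau)$.
\end{description}
\end{lem}

\begin{proof}
(a) Let $S$ be the set of vertices of $\core(\tau)$ on which $\tau'\neq\tau$. Each $v\in S$ has at least $\theta$ neighbors $u$ in the core with $\tau(u)=\tau'(v)$. Since $\tau'$ is legal, all of them are in $S$. So $S$ spans at least $\theta|S|/2$ edges, and must be empty.

(b) Start with $X=B$, and repeatedly add to $X$ a vertex that has at least $\theta$ neighbors in $X$. If $B$ is nonempty, then $|B|$ additions would give a set of $2|B|\le\eta w$ vertices spanning at least $\theta|B|$ edges, which is impossible. So the final $X$ has size at most $2|B|$. Outside $X$ we have $\tau=\sigma$, and every vertex has at least $2\theta-\theta$ neighbors outside $X$ of each other color. Hence the complement of $X$ is contained in $\core(\tau)$.
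\end{proof}

\begin{lem}\label{lem:random}
There is a constant $D_0=D_0(k)\ge2k$ such that if $D=pw\ge D_0$ and $w\to\infty$, then with high probability $G_{w,p}$ has the following properties.
\begin{enumerate}
\item It is sparse, and hence so is every spanning subgraph.
\item Any two disjoint sets $S,T$ of size at least $\alpha w$ are joined by at least $p|S||T|/2$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1\le j\le\eta w$ and $x=j/w$. By Fact~\ref{fact:chernoff}, the probability that some $j$ vertices span at least $\theta j/2$ edges is at most $\big((e/x)(4ekx)^{\theta/2}\big)^j$. Since $4ekx<1/9$, this is at most $x^j$ when $D_0$ is large. The sum of these bounds is at most $\sum_{j\ge1}(j/w)\eta^{j-1}=o(1)$. The second property fails with probability at most $4^w\exp(-\alpha^2Dw/8)$, which is $o(1)$ when $D_0$ is large.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\sigma$ be a balanced $k$-coloring of a graph on $w$ vertices that has both properties in Lemma~\ref{lem:random}. Let $\Gamma$ be obtained by deleting the monochromatic edges, and let $K=\core(\sigma)$ in $\Gamma$. Then $K$ contains at least $w/(2k)$ vertices of each color. Moreover, every legal $k$-coloring of $\Gamma$ agrees with $\sigma$ on $K$, up to a renaming of the colors.
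\end{lem}

\begin{proof}
Let $W_1,\dots,W_k$ be the classes of $\sigma$. For $i\neq j$, property~2 shows that fewer than $\alpha w$ vertices of $W_i$ have fewer than $p|W_j|/2=2\theta$ neighbors in $W_j$. So at most $k^2\alpha w=\eta w/2$ vertices are weak. By Lemma~\ref{lem:core}b, at most $\eta w\le w/(2k)$ vertices lie outside $K$.

Let $\tau$ be legal, and let $\pi(i)$ be its most frequent color on $W_i$. This color appears on at least $w/k^2\ge\alpha w$ vertices of $W_i$. By property~2, it appears on fewer than $\alpha w$ vertices of $W_j$, for each $j\ne i$. Therefore $\pi$ is a permutation, and $\pi^{-1}\circ\tau$ differs from $\sigma$ on at most $k^2\alpha w\le\eta w$ vertices. Now apply Lemma~\ref{lem:core}a.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:partial}}

We cluster the rows of a low rank approximation, as in \cite{McS}, and then pass to the core, with $w=n$ and $D=d$. Let $M=A_H-pJ$. By Lemma~\ref{lem:random} and Fact~\ref{fact:spectral}, with high probability $H$ is sparse and $\|M\|\le\lambda$, where $\lambda=O(\sqrt d)$. The rest of the argument is deterministic, and applies to every balanced $\chi$.

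Let $G=H_\chi$, and let $P_{uv}$ be 1 if $\chi(u)\ne\chi(v)$ and 0 otherwise. The matrix $A_G-pP$ is obtained from $M$ by zeroing the $k$ diagonal blocks that correspond to the color classes, so its norm is at most $2\lambda$. Let $\hat A$ be a best rank $k$ approximation of $A_G$. As $P$ has rank $k$, we get $\|\hat A-pP\|\le4\lambda$, and hence $\|\hat A-pP\|_F^2\le32k\lambda^2$.

The matrix $pP$ has one distinct row per color, and these rows are at distance $\Delta=p\sqrt{2n/k}$ from each other. Call a row of $\hat A$ \emph{accurate} if it is within $\Delta/20$ of the same row of $pP$. All but $O(\lambda^2/\Delta^2)=O(n/d)$ rows are accurate. Call a row of $\hat A$ \emph{central} if at least $n/(2k)$ rows of $\hat A$ are within $\Delta/10$ of it. Every accurate row is central. Every central row is within $\Delta/10$ of an accurate row, and so within $3\Delta/20$ of a row of $pP$.

Thus ``distance less than $\Delta/2$'' is an equivalence relation on central rows, with $k$ classes. Color the vertices by these classes, and color the remaining vertices arbitrarily. After renaming colors, the resulting coloring $\tau$ agrees with $\chi$ on all accurate rows.

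If $\mathbf 1_j$ is the indicator vector of $\chi^{-1}(j)$, then $\|M\mathbf 1_j\|_2^2\le\lambda^2n/k$. A vertex outside this class with fewer than $d/(2k)$ neighbors in it contributes at least $d^2/(4k^2)$ to the left hand side. So there are $O(n/d)$ weak vertices with respect to $\chi$. The algorithm outputs $\tau$ restricted to $\core(\tau)$. By Lemma~\ref{lem:core}, this agrees with $\chi$ and omits $O(n/d)$ vertices. \qed

\section{Algorithm for random host and adversarial planting}\label{sec:alg}

In this section $k=3$ and $\ln^3n\le d\le n$. The parameters $C_1,s,t$ are as in Lemma~\ref{lem:dichotomy}. We will use the following consequences of their definitions:
\begin{equation}\label{eq:st}
sp\le1,\qquad t\ln n=o(n),\qquad t\ln n=o(sd),\qquad sdp\ge400,\qquad C_0n/d\le sd/16 .
\end{equation}
For the first, either $s=1$, or $s\le2C_1n/d^2$ and then $sp\le2C_1/d$.

\subsection{The cascade}

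The next lemma is a statement about $H$ alone.

\begin{lem}\label{lem:cascade}
With high probability the following holds for all disjoint vertex sets $S_1,S_2,S_3$ of sizes $t,t,s$. Put $S=S_1\cup S_2\cup S_3$ and $U_c=N_H(S_c)\setminus S$. Suppose that a set $F$ satisfies:
\begin{enumerate}
\item $U_1\cap U_2\subseteq F$.
\item For every $v\in F$ there is an index $b(v)\in\{1,2,3\}$ with $N_H(v)\cap U_{b(v)}\subseteq F$.
\end{enumerate}
Then $|F|>C_0n/d$.
\end{lem}

\begin{proof}
There are at most $n^{3t}$ choices of $S_1,S_2,S_3$. So it suffices to show that a fixed choice fails with probability $O(n^{-6t})$.

First expose the pairs that meet $S$. There are at least $n/2$ vertices outside $S$, and they behave independently. Each has a neighbor in $S_c$ with probability $1-(1-p)^{|S_c|}\ge\frac12\min\{1,p|S_c|\}$. By \eqref{eq:st}, and since $td^2/n\ge400\ln n$,
\[
\E|U_c|\ge\frac{sd}4,\qquad \E|U_1\cap U_2|\ge\frac18\min\Big\{n,\frac{t^2d^2}{n}\Big\}\ge50\,t\ln n .
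\]
By Fact~\ref{fact:chernoff}, except with probability $4n^{-6t}$ we have
\begin{equation}\label{eq:U}
|U_c|\ge sd/8\quad(c=1,2,3),\qquad |U_1\cap U_2|\ge25\,t\ln n .
\end{equation}
Fix an outcome that satisfies \eqref{eq:U}. The pairs that avoid $S$ are still unexposed.

Given a sequence $(b_1,\dots,b_j)\in\{1,2,3\}^j$, run the following exploration. Initially the \emph{discovered} vertices are those of $U_1\cap U_2$. In step $i$, take the least discovered vertex $v_i$ that has not yet been processed, and stop if there is none. Process $v_i$ by testing every pair $\{v_i,u\}$ in which $u\in U_{b_i}$ is undiscovered. If the pair is an edge, then $u$ becomes discovered. Tested pairs avoid $S$, and no pair is tested twice. So the outcomes of the tests are independent trials with success probability $p$.

Call the sequence \emph{bad} if $25\,t\ln n\le j\le sd/16$, all $j$ steps are performed, and at the end exactly $j$ vertices are discovered. In that case each step tests at least $sd/8-j\ge sd/16$ pairs. Hence the first $\lceil jsd/16\rceil$ trials contain at most $j$ successes, although their expected number is at least $jsdp/16\ge25j$. By Fact~\ref{fact:chernoff}, a given sequence is bad with probability at most $e^{-25j/8}$. The probability that a bad sequence exists is therefore at most
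\[
\sum_{j\ge25t\ln n}3^je^{-25j/8}\le\sum_{j\ge25t\ln n}e^{-2j}\le n^{-6t}.
\]

Now suppose that $F$ satisfies both conditions and $|F|\le C_0n/d$. Run the exploration with $b_i=b(v_i)$ until no unprocessed discovered vertex is left. All discovered vertices lie in $F$. So the number $j$ of steps, which equals the number of discovered vertices, satisfies $|U_1\cap U_2|\le j\le|F|\le sd/16$. The sequence that was used is then bad.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Assume that $H$ satisfies the conclusions of Lemmas~\ref{lem:partial} and~\ref{lem:cascade}, and let $\chi$ be any balanced coloring. Safe recoloring preserves agreement with $\chi$. So $|F|\le C_0n/d$, and after renaming colors all vertices outside $F$ are colored according to $\chi$. Name the colors so that the sets $A_c=F_0\cap\chi^{-1}(c)$ satisfy $|A_1|\ge|A_2|\ge|A_3|$. If both alternatives of the lemma fail, then $|A_3|\ge s$ and $|A_2|\ge t$. Choose $S_c\subseteq A_c$ of sizes $t,t,s$, and define $U_c$ as above.

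A vertex of $S_c$ has no colored neighbor in $G$, so all its edges in $H$ to colored vertices were deleted by the planting. Hence every colored vertex of $U_c$ has color $c$. In particular, $U_1\cap U_2\subseteq F$.

Let $v\in F$. Since safe recoloring has ended, at most one color appears among the colored neighbors of $v$ in $G$. Its other colored neighbors in $H$ have color $\chi(v)$. So some color $b(v)$ appears on no colored neighbor of $v$ in $H$, and then $N_H(v)\cap U_{b(v)}\subseteq F$. Lemma~\ref{lem:cascade} now gives $|F|>C_0n/d$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Step~4 below is a derandomized form of the standard device of shortening lists at random (see \cite{BE}).

\begin{algorithm}[H]
\begin{enumerate}
\item Apply Lemma~\ref{lem:partial} and then safe recoloring, obtaining $F$ and $F_0$.
\item Give each colored vertex the list that consists of its color. Give each vertex of $F\setminus F_0$ the list of the two colors that are absent from its colored neighbors.
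\item For every color $c$ and every $A\subseteq F_0$ with $|A|<s$, give the vertices of $A$ the list $\{c\}$ and those of $F_0\setminus A$ the list $\{1,2,3\}\setminus\{c\}$. Search for a list coloring.
\item For every color $c$, construct a $2t$-universal family of functions $g:[n]\to\{1,2,3\}\setminus\{c\}$ (Fact~\ref{fact:universal}). For every $g$ in the family, give each $v\in F_0$ the list $\{c,g(v)\}$. Search for a list coloring.
\item Return any list coloring that was found.
\end{enumerate}
\caption{3-coloring with adversarial planting}
\end{algorithm}

All lists have size at most two, so each search is an instance of 2SAT and takes polynomial time. Step~3 makes $n^{O(s)}$ searches. Step~4 takes time $2^{O(t)}\mathrm{poly}(n)=n^{O(s)}$. The total time is $n^{O(1+n/d^2)}$.

Any coloring that is returned is legal, so it remains to show that some search succeeds. The planted coloring respects the lists of Step~2. In the first case of Lemma~\ref{lem:dichotomy}, it also respects one of the assignments of lists in Step~3. In the second case there is a color $c$ such that at most $2t$ vertices of $F_0$ have $\chi(v)\neq c$. Some $g$ in the family agrees with $\chi$ on all of these, and $\chi$ respects the corresponding lists in Step~4. \qed

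\section{Hardness for random host and adversarial planting}\label{sec:hard}

Here we prove Proposition~\ref{prop:red} for $k=3$, and deduce Theorems~\ref{thm:NP} and~\ref{thm:ETH}. We keep $k$ in the notation where this will help in Section~\ref{sec:k}. Put $c_1=1/(20000k)$. The constant $C\ge e^{20}$ is sufficiently large in terms of $k$. All $o(1)$ terms are uniform in the input graph $R$.

\subsection{A sparse list coloring instance}

Let $R$ have maximum degree at most four and $r\le c_1\kappa_k(n)$ vertices. Let $\ell$ be the least even integer that is at least $10\ln n/\ln d$. Then
\begin{equation}\label{eq:ell}
p^{-1/\ell}\le n^{1/\ell}\le d^{1/10}.
\end{equation}

We build $Q$ using a standard gadget, a path whose vertices share a list of size two. Take three disjoint copies of $R$, and give all their vertices the list $\{1,2,3\}$. Replace each edge by three paths between its endpoints, each with $\ell$ new internal vertices. The internal vertices of the $c$-th path get the list $\{1,2,3\}\setminus\{c\}$. Let $m$ be the number of vertices of $Q$. It is divisible by 3, and $m\le3r(1+6\ell)\le21\ell r$. For $T\subseteq V(Q)$, let $e(T)$ be the number of edges of $Q$ inside $T$.

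\begin{lem}\label{lem:gadget}
\begin{description}
\item[a] The graph $Q$ has maximum degree at most 12, and $e(T)\le|T|-1+|T|/\ell$ for every nonempty $T$.
\item[b] Every list coloring of $Q$ induces a legal 3-coloring of each copy of $R$.
\item[c] If $R$ is 3-colorable, then $Q$ has a list coloring that uses each of the colors $1,2,3$ exactly $m/3$ times.
\end{description}
\end{lem}

\begin{proof}
The degree bound is immediate. At most $|T|/\ell$ of the paths lie entirely within $T$. Deleting one edge from each of them leaves a forest on $T$, which proves (a).

Consider a path with internal list $\{a,b\}$. The colors of its internal vertices alternate. As $\ell$ is even, the first and last of them get $(a,b)$ or $(b,a)$, and both options are available. So a coloring of the endpoints extends to the path unless both endpoints have color $a$ or both have color $b$. The three paths together thus forbid exactly the monochromatic pairs, which proves (b).

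For (c), extend a legal coloring of the first copy of $R$ to its paths. Color the other two copies by shifting the colors, and the indices of the paths, cyclically by one and by two.
\end{proof}

For $k=3$ and $C\le d\le\sqrt n$ we have
\begin{equation}\label{eq:m}
m\le n^{1/3},\qquad \frac{md^2}{n}\le\frac{\ln d}{20},\qquad mp\le\frac1{30}.
\end{equation}
Indeed, $\ell\le\ln n$ gives the first inequality. If $d\le n^{1/3}$, the second follows from the first. Otherwise $\ell\le30$ and $\ln n\le3\ln d$, so $m\le1890c_1n\ln d/d^2$, and again the second holds. The third follows from the second.

\subsection{The palette}

Let $w$ be the least multiple of $k$ for which $D=pw\ge D_0$. Then $D\le D_0+k$ and $w\le n/2$. Also $w\to\infty$, because $d=o(n)$. Let $W=[w]$ and $V'=[n]\setminus W$, and fix a balanced coloring $\sigma_W$ of $W$.

Expose the pairs of $H$ that meet $W$. Let $\Gamma$ be the graph that $H$ induces on $W$, with the monochromatic edges deleted. Let $K=\core(\sigma_W)$ in $\Gamma$, and let $K_c$ be the vertices of $K$ of color $c$. For $I\subseteq[k]$, let $V_I$ be the set of vertices of $V'$ that have exactly one neighbor in $K_c$ for each $c\in I$, and no other neighbors in $W$. The sets $V_I$ are disjoint. Put $\beta=\frac14e^{-2(D_0+k)}$.

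\begin{lem}\label{lem:palette}
With high probability, $\Gamma$ satisfies the conclusion of Lemma~\ref{lem:rigid}, and $|V_I|\ge\beta n$ for every $I\subseteq[k]$.
\end{lem}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:random} and~\ref{lem:rigid}. Condition on such a $\Gamma$. Then $p|K_c|\ge D/(2k)\ge1$ for every $c$. Each of the at least $n/2$ vertices of $V'$ lies in $V_I$ independently, with probability
\[
(1-p)^{w-|I|}\prod_{c\in I}p|K_c|\ \ge\ e^{-2D}\ \ge\ 4\beta .
\]
Now apply Fact~\ref{fact:chernoff}.
\end{proof}

Let $\Phi$ be the set of injections $\phi:V(Q)\to V'$ that map each $v$ into $V_{[k]\setminus L(v)}$. Thus the neighbors of $\phi(v)$ in $W$ lie in $K$, and carry exactly the colors that $v$ must avoid. We write $\phi(Q)$ for the image of $\phi$.

\subsection{Hiding the instance in the host}

Fix the pairs that meet $W$, with $|V_I|\ge\beta n$ for all $I$. For $\phi\in\Phi$, let $\Ev_\phi$ be the following event about the random graph on $V'$.
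\begin{description}
\item[(E1)] $\phi$ is an isomorphism from $Q$ to the subgraph induced on $\phi(Q)$.
\item[(E2)] No vertex of $V'\setminus\phi(Q)$ has two or more neighbors in $\phi(Q)$.
\end{description}

\begin{lem}\label{lem:hide}
Choose $\phi\in\Phi$ uniformly, and then draw a random graph on $V'$ with edge probability $p$, conditioned on $\Ev_\phi$. The resulting distribution of graphs is within total variation distance $o(1)$ of the unconditioned one.
\end{lem}

\begin{proof}
Let $n'=|V'|$. Put
\[
\rho=p^{|E(Q)|}(1-p)^{\binom m2-|E(Q)|},\qquad \xi=\Pr[\mathrm{Bin}(m,p)\le1].
\]
Every $\Ev_\phi$ has the same probability $q=\rho\,\xi^{n'-m}$. Let $X$ count the $\phi\in\Phi$ for which $\Ev_\phi$ holds. The density of the new distribution with respect to the old one is $X/\E X$. By the Cauchy--Schwarz inequality, it suffices to prove $\E X^2\le(1+o(1))(\E X)^2$. For this we show that for each fixed $\phi$,
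\begin{equation}\label{eq:goal}
\E_{\psi\in\Phi}\ \frac{\Pr[\Ev_\phi\cap\Ev_\psi]}{q^2}\le1+o(1).
\end{equation}

\textbf{One pair of copies.} Given $\psi$, let $S=\psi^{-1}(\phi(Q))$ and $i=|S|$. Let $g:S\to V(Q)$ be the restriction of $\phi^{-1}\circ\psi$ to $S$. The two events are incompatible unless $g$ preserves adjacency and nonadjacency in $Q$, so assume that it does. The probability that both copies satisfy (E1) is
\begin{equation}\label{eq:E1}
\rho^2p^{-e(S)}(1-p)^{-\binom i2+e(S)}\le\rho^2p^{-e(S)}e^{i^2p}\le\rho^2p^{-e(S)}2^i ,
\end{equation}
where we used $ip\le mp\le1/30$.

For (E2), consider only the $n'-2m+i$ vertices of $V'$ outside both copies. Their edges to the copies are independent of each other and of (E1). Let $\xi_i$ be the probability that such a vertex has at most one neighbor in each copy. Let $Y\sim\mathrm{Bin}(i,p)$ count its neighbors in the intersection of the copies. Given $Y$, the two requirements are independent, and each has probability $h(Y)$, where
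\[
h(0)=\Pr[\mathrm{Bin}(m-i,p)\le1],\qquad h(1)=\Pr[\mathrm{Bin}(m-i,p)=0],\qquad h(y)=0\ \text{ for }y\ge2 .
\]
Thus $\xi=\E h(Y)$ and $\xi_i=\E h(Y)^2$. Since $0\le h(0)-h(1)\le mp$,
\[
\xi_i-\xi^2=\mathrm{Var}\,h(Y)\le\E\big(h(Y)-h(0)\big)^2\le ip\,(mp)^2+\frac{(ip)^2}2\le imp^2 .
\]
Moreover $\xi\ge1-(mp)^2/2\ge e^{-(mp)^2}$, and in particular $\xi^2\ge\frac12$. Therefore
\begin{equation}\label{eq:E2}
\frac{\xi_i^{\,n'-2m+i}}{\xi^{\,2(n'-m)}}=\Big(\frac{\xi_i}{\xi^2}\Big)^{n'-2m+i}\xi^{-2m+2i}\le e^{2imp^2n}\,e^{2m^3p^2}\le(1+o(1))\,d^{i/10}.
\end{equation}
The last step uses \eqref{eq:m}, which gives $mp^2n\le(\ln d)/20$ and $m^3p^2\le n^{-1/3}\ln d$. Combining \eqref{eq:E1} and \eqref{eq:E2},
\begin{equation}\label{eq:pair}
\frac{\Pr[\Ev_\phi\cap\Ev_\psi]}{q^2}\le(1+o(1))\,(2d^{1/10})^{|S|}\,p^{-e(S)} .
\end{equation}

\textbf{Summing over intersections.} A uniform $\psi$ can be chosen one vertex at a time, each time uniformly among at least $\beta n-m\ge\beta n/2$ options. So a given pair $(S,g)$ arises with probability at most $(2/(\beta n))^{|S|}$. On a connected component $T$ of the subgraph of $Q$ induced on $S$, there are at most $m12^{|T|}$ choices for $g$, as one sees by mapping a spanning tree from its root. For a nonempty connected set $T\subseteq V(Q)$, define
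\[
z(T)=m\Big(\frac{48\,d^{1/10}}{\beta n}\Big)^{|T|}p^{-e(T)} .
\]
By \eqref{eq:pair}, the left hand side of \eqref{eq:goal} is at most $1+o(1)$ times
\[
\sum_{S\subseteq V(Q)}\ \prod_{T\text{ a component of }S}z(T)\ \le\ \prod_{T}(1+z(T))\ \le\ \exp\Big(\sum_Tz(T)\Big),
\]
where in the last two expressions $T$ ranges over all nonempty connected sets.

Lemma~\ref{lem:gadget}a and \eqref{eq:ell} give $p^{-e(T)}\le p\cdot p^{-|T|}d^{|T|/10}$. Hence $z(T)\le mp\,\big(48/(\beta d^{4/5})\big)^{|T|}$. A connected set of size $j$ is the range of a walk of length $2(j-1)$, so there are at most $m144^j$ such sets. If $C$ is large enough in terms of $\beta$, then
\[
\sum_Tz(T)\le m^2p\sum_{j\ge1}\Big(\frac{6912}{\beta d^{4/5}}\Big)^j=O\Big(\frac{m^2d^{1/5}}{n}\Big)=O(n^{-2/15}).
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{The reduction}

The following procedure runs in polynomial time and does not use any coloring of $R$. We ignore the exponentially small errors that come from sampling with fair coins.

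\begin{algorithm}[H]
\begin{enumerate}
\item Make each pair that meets $W$ an edge with probability $p$, independently. Compute $K$ and the sets $V_I$. Give up if some $V_I$ has fewer than $\beta n$ vertices.
\item Choose $\phi\in\Phi$ uniformly, and let $U=V'\setminus\phi(Q)$.
\item Make each pair inside $U$ an edge with probability $p$, independently.
\item Choose a balanced 3-coloring $\sigma_U$ of $U$ uniformly.
\item Output the graph $G$ on $[n]$ that consists of the following edges:
\begin{enumerate}
\item the images under $\phi$ of the edges of $Q$;
\item the sampled edges between $\phi(Q)$ and $W$;
\item the sampled edges inside $W\cup U$ that are not monochromatic under $\sigma_W\cup\sigma_U$.
\end{enumerate}
Output also the restriction of $\phi$ to the first copy of $V(R)$.
\end{enumerate}
\caption{The reduction for three colors}\label{alg:red}
\end{algorithm}

The adversary that we need to imitate does use a coloring of $R$. The next lemma shows that this leaves no visible trace.

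\begin{lem}\label{lem:couple}
Suppose that $R$ is 3-colorable. Algorithm~\ref{alg:red} can be coupled with a random graph $H$ and a balanced coloring $\chi$ so that $H$ is within total variation distance $o(1)$ of $G_{n,p}$, and $G=H_\chi$ with high probability.
\end{lem}

\begin{proof}
Let $\chi_Q$ be a list coloring as in Lemma~\ref{lem:gadget}c. Run Steps 1--3, and put the sampled edges in $H$. If Step~1 gives up, which has probability $o(1)$, complete $H$ as in $G_{n,p}$ and choose $\chi$ arbitrarily.

Otherwise, complete $H$ as follows. Place $Q$ on $\phi(Q)$. Independently for each $u\in U$, sample its edges to $\phi(Q)$ with probability $p$ each, conditioned on there being at most one. The graph on $V'$ is now distributed as in Lemma~\ref{lem:hide}. So $H$ is within distance $o(1)$ of $G_{n,p}$.

If $u\in U$ is adjacent to $\phi(v)$, say that $u$ \emph{demands} the color $\chi_Q(v)$. Choose $\sigma_U$ uniformly among the balanced colorings of $U$ that meet all demands. If there are none, choose it uniformly among all balanced colorings. Each vertex of $U$ makes a demand independently, with probability $mp/(1-p+mp)\le mp\le1/30$. So with high probability there are at most $n/9\le|U|/3$ demands, and all are met.

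Conditioned on the outcome of Steps 1--3, the demands (including the absence of a demand) are independent and identically distributed over $U$. Hence the conditional distribution of $\sigma_U$ is invariant under all permutations of $U$. These permutations act transitively on balanced colorings, so that distribution is uniform. We may therefore use this $\sigma_U$ in Step~4.

Let $\chi$ equal $\sigma_W$ on $W$, $\sigma_U$ on $U$, and $\chi_Q\circ\phi^{-1}$ on $\phi(Q)$. It is balanced, since each of its three parts is. The edges inside $\phi(Q)$ survive in $H_\chi$. So do the edges from $\phi(v)$ to $W$, because they lead to colors outside $L(v)$. If all demands are met, then all edges between $\phi(Q)$ and $U$ are deleted. In that case $H_\chi=G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red} for $k=3$]
The minimum in \eqref{eq:success} is a function of $H$ with values in $[0,1]$. Its expectation thus changes by $o(1)$ when $H$ is distributed as in Lemma~\ref{lem:couple}. By that lemma, $\ALG$ returns a legal coloring $\tau$ of $G$ with probability at least $\gamma-o(1)$.

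The subgraph of $G$ induced on $W$ is $\Gamma$. By Lemma~\ref{lem:palette}, except with probability $o(1)$ we can rename the colors so that $\tau=\sigma_W$ on $K$. Each $\phi(v)$ has a neighbor in $K_c$ for every $c\notin L(v)$. So $\tau\circ\phi$ is a list coloring of $Q$, and Lemma~\ref{lem:gadget}b completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:NP} and~\ref{thm:ETH}}\label{sec:deduce}

Let $\ALG$ have success probability $\gamma$, and let $R$ be a graph with $r$ vertices and maximum degree at most four. Choose a large multiple $n$ of $k$ with $c_1\kappa_k(n)\ge r$. Apply Proposition~\ref{prop:red}, and run $\ALG$ on $G$, stopping it when its time bound is reached. Accept if the output induces a legal coloring of $R$ with at most three colors. This test never accepts a graph that is not 3-colorable. With $O(1/\gamma)$ repetitions it accepts a 3-colorable graph with probability at least $2/3$.

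In Theorem~\ref{thm:NP} we have $\kappa_k(n)=n^{\Omega(1)}$, so $n$ can be taken polynomial in $r$. If $\ALG$ runs in polynomial time, then Fact~\ref{fact:col} gives $\mathrm{NP}=\mathrm{RP}$.

In Theorem~\ref{thm:ETH} we have $\ln n=o(\kappa_k(n))$. Choose the least admissible $n$. Since $d$ is nondecreasing, $\kappa_k(n)\le2\kappa_k(n-k)<2r/c_1$ for large $r$. Finding $n$ and running the reduction thus take time $\mathrm{poly}(n)=2^{o(r)}$. If $\ALG$ runs in time $\exp(c_0\kappa_k(n))$, then the whole test takes time $\exp(2c_0r/c_1+o(r))$. For small enough $c_0$, this contradicts Fact~\ref{fact:col}. Finally, if $d\ge n^{1/3}\ln n$, then $\exp(c_0\kappa_3(n))=n^{c_0n/d^2}$. \qed

\section{Extending the results to more than 3 colors}\label{sec:k}

Let $k\ge4$ and $C\le d=o(n)$. As in \cite{DF}, the neighbors of the hidden instance can now all be given a fourth color, so condition (E2) is not needed.

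\begin{proof}[Proof of Proposition~\ref{prop:red} for $k\ge4$]
Define $Q$, the palette and $\Phi$ as in Section~\ref{sec:hard}. The lists are still subsets of $\{1,2,3\}$, so the palette now also forbids the colors $4,\dots,k$ on all of $\phi(Q)$. In place of \eqref{eq:m} we have
\[
m\le n^{1/3},\qquad mp\le\frac1{10k}.
\]
The first inequality holds as before, and it implies the second when $d\le n^{1/3}$. For larger $d$ we have $\ell\le30$, and so $m\le630c_1n/d$.

Let $\Ev_\phi$ consist of (E1) only. Lemma~\ref{lem:hide} remains true. Now $q=\rho$, and \eqref{eq:pair} follows from \eqref{eq:E1} alone. The summation over intersections is unchanged, as it needs only $m\le n^{1/3}$ and $C\le d\le n$.

In Algorithm~\ref{alg:red}, replace Step~4 by the following. Make each pair between $\phi(Q)$ and $U$ an edge with probability $p$, independently. Give up if more than $n/(3k)$ vertices of $U$ have a neighbor in $\phi(Q)$. The expected number of such vertices is at most $n/(10k)$, so this has probability $o(1)$. Otherwise, choose any coloring $\sigma_U$ that gives color 4 to all these vertices, uses each of the colors $1,2,3$ exactly $(n-w)/k-m/3$ times, and uses every other color $(n-w)/k$ times. In Step~5, also keep all edges between $\phi(Q)$ and $U$.

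Let $H$ consist of all sampled edges together with the copy of $Q$, completed as in $G_{n,p}$ if Step~1 gives up. By Lemma~\ref{lem:hide}, it is within distance $o(1)$ of $G_{n,p}$. Suppose that $R$ is 3-colorable and the procedure does not give up. Then $\chi=\sigma_W\cup\sigma_U\cup(\chi_Q\circ\phi^{-1})$ is balanced, and no edge that meets $\phi(Q)$ is monochromatic. So $G=H_\chi$. This is the conclusion of Lemma~\ref{lem:couple}, and the proof ends exactly as for $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
In part a we have $\kappa_k(n)=n^{\Omega(1)}$, and in part b we have $\ln n=o(\kappa_k(n))$. So the arguments of Section~\ref{sec:deduce} apply without change.
\end{proof}

\section{Useful facts}\label{sec:facts}

\begin{fact}[Chernoff bounds]\label{fact:chernoff}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables, with mean $\mu$. Then $\Pr[X\le\mu/2]\le e^{-\mu/8}$, and $\Pr[X\ge a]\le(e\mu/a)^a$ for every $a>0$.
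\end{fact}

\begin{fact}[{\cite[Theorem 5.2]{LR}}]\label{fact:spectral}
If $H\sim G_{n,p}$ and $d=pn\ge\ln n$, then with probability at least $1-1/n$ we have $\|A_H-\E A_H\|=O(\sqrt d)$. As $\E A_H=p(J-I)$, the same bound holds for $\|A_H-pJ\|$.
\end{fact}

A family of functions from $[n]$ to a set of two elements is \emph{$j$-universal} if its restrictions to any $j$ points include all $2^j$ possible patterns.

\begin{fact}[\cite{NSS}]\label{fact:universal}
For $j\le n$, a $j$-universal family of size $2^jj^{O(\log j)}\log n$ can be constructed deterministically in time $2^jj^{O(\log j)}\mathrm{poly}(n)$.
\end{fact}

\begin{fact}[\cite{GJS,IPZ}]\label{fact:col}
Deciding 3-colorability of graphs of maximum degree at most four is NP-complete. Under rETH there is a constant $\epsilon_0>0$ such that no bounded error randomized algorithm decides it in time $O(2^{\epsilon_0r})$, where $r$ is the number of vertices.
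\end{fact}

The second statement appears for deterministic algorithms as Lemma~1 of \cite{Cygan}. It is proved by deterministic reductions, which apply equally to randomized algorithms.

\end{document}
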